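\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Top}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\newcommand{\cvd}{\hfill$\square$}

\begin{document}

\title{Relaxed ADMM over Asynchronous and Lossy Networks:\\ Optimal Global Rate and Stability Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
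We study the relaxed ADMM of Bastianello, Carli, Schenato and Todescato, which minimizes a sum of convex costs over a peer-to-peer network with asynchronous nodes and packet losses. For smooth and strongly convex costs we prove global linear convergence in mean square. When all links have the same delivery probability $p$, we determine the worst-case rate up to a universal constant, on every connected graph and for every penalty. With a tuned penalty the algorithm needs $O(p^{-1}\sqrt{\kappa/\lambda}\,\log(1/\epsilon))$ iterations, where $\kappa$ is the condition number and $\lambda$ the spectral gap. This is the accelerated rate, and no method built on local gradient and proximal steps improves on it in general. We also prove that packet losses extend the stable range of the relaxation parameter beyond one, with a threshold that is exact on edge-transitive graphs. Finally, we show that without a Lipschitz gradient linear convergence holds almost surely but can fail in mean, even locally.
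\end{abstract}

%======================================================================
\section{Introduction}

Many estimation and learning tasks over networks take the form
\begin{equation}\label{eq:problem}
\min_{x\in\R^n}\ \sum_{i=1}^N f_i(x),
\end{equation}
where node $i$ knows only $f_i$ and talks only to its neighbors. In practice the nodes work at their own pace and some messages never arrive. This paper asks how fast \eqref{eq:problem} can be solved under these conditions.

For gradient-based methods on reliable, synchronous networks the answer is known. If the costs have condition number $\kappa$ and the graph has spectral gap $\lambda$, then $\sqrt{\kappa/\lambda}\,\log(1/\epsilon)$ communication rounds are necessary in the worst case \cite{arjevani,scaman}, and they suffice for methods with momentum \cite{scaman,kovalev}. Acceleration has been extended to asynchronous networks in \cite{even}, using a common clock and two-way exchanges along an edge. A gradient method that converges linearly despite packet losses is given in \cite{carnevale}.

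A second family consists of the alternating direction method of multipliers (ADMM) and its relaxed version (R-ADMM). These have a penalty $\rho$ and a relaxation parameter $\alpha$. The value $\alpha=1/2$ gives the classical ADMM, and $\alpha=1$ gives the primal-dual method of multipliers (PDMM). In the synchronous case, linear rates for smooth and strongly convex costs appear in \cite{shi,makhdoumi,ma,sherson}. On poorly connected graphs the guarantee of \cite{shi} scales with $\lambda$ rather than $\sqrt\lambda$. Exact spectral analyses are available locally \cite{iutzeler16} and for special quadratic problems \cite{franca,bsc}. In particular, Fran\c{c}a and Bento \cite{franca} found a square-root speedup for a quadratic consensus problem.

Bastianello, Carli, Schenato and Todescato \cite{source} introduced an R-ADMM that tolerates both asynchrony and losses. They proved almost sure convergence for $0<\alpha<1$. For strongly convex $\mathcal C^2$ costs they stated a local linear rate in mean, given by an eigenvalue of a second-moment matrix. They also observed numerically that losses allow values $\alpha>1$. The closest later work is \cite{dot}. It proves global linear convergence for $0<\alpha<1$ when the underlying operator is metric subregular, with a rate expressed through the subregularity constant. Convergence for $\alpha=1$ is established in \cite{jordan}. To our knowledge, the accelerated rate has not been proved for this algorithm with general smooth and strongly convex costs, even on a synchronous network.

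We analyze the algorithm of \cite{source} without modifying it. The contributions are the following.
\begin{itemize}
\item We prove a global mean-square rate that is explicit in all parameters. It shows that the algorithm is accelerated, although it uses no momentum term, no clock and no acknowledgments. We give matching lower bounds for the algorithm on every graph, and for a general class of methods on paths.
\item We prove convergence beyond $\alpha=1$, up to a threshold determined by the loss probability and the effective resistances of the edges. We also prove linear convergence at $\alpha=1$.
\item We examine the assumptions on the costs. For linear convergence it suffices that the sum be strongly convex. Under the hypotheses of \cite{source}, the rate stated there holds almost surely from every initial condition, but the statement in mean is false in general.
\end{itemize}
The main tool is a Lyapunov function with a cross term between primal and dual errors. We borrow this device from the theory of hypocoercivity \cite{dms}. Weighting coordinates by inverse probabilities is standard for randomized fixed-point iterations \cite{iutzeler13,combettes}.

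Section~\ref{sec:prelim} describes the algorithm and the network model. Section~\ref{sec:rate} determines the rate, Section~\ref{sec:alpha} studies the range of $\alpha$, and Section~\ref{sec:costs} weakens the assumptions on the costs. Section~\ref{sec:concl} concludes, and the proofs are in the Appendices.

%======================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The graph is undirected and connected, with $N\ge2$ nodes, neighbor sets $\mathcal N_i$ and degrees $d_i$. An \emph{arc} is an ordered pair $(i,j)$ of neighbors, and there are $M=\sum_i d_i$ arcs. We denote by $\lambda\in(0,2]$ the second smallest eigenvalue of the normalized Laplacian. Thus
\begin{equation}\label{eq:gap}
\sum_{\text{edges }\{i,j\}}\norm{\psi_i-\psi_j}^2\ge\lambda\sum_i d_i\norm{\psi_i}^2\qquad\text{whenever}\quad\sum_i d_i\psi_i=0 .
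\end{equation}
The effective resistance $R_{ij}\in(0,1]$ of an edge is computed with unit resistors on all edges. Its extreme values over the edges are $R_{\min}$ and $R_{\max}$.

Vectors $z\in\R^{nM}$ have one block $z_{ij}\in\R^n$ per arc, and $\x\in\R^{nN}$ stacks the local variables $x_i$. We set $(A\x)_{ij}=x_i$ and $(Pz)_{ij}=z_{ji}$, and we let $\Pi$ be the orthogonal projector onto $\ran A$. A vector is \emph{antisymmetric} if $Pz=-z$. The space of \emph{circulations} and its orthogonal complement are
\[
\K=\{c:\ Pc=-c,\ A^\top c=0\},\qquad \K^\perp=\ran A+\ran(I+P).
\]

\subsection{The distributed R-ADMM}
The costs are closed, proper and convex. We assume throughout that $0\in\sum_i\partial f_i(x^*)$ for some $x^*$, and we write $\x^*=\mathbf 1_N\otimes x^*$. The algorithm of \cite{source} is
\begin{subequations}\label{eq:alg}
\begin{align}
x_i(k+1)&=\argmin_{x}\Big\{f_i(x)-\Big\langle\sum_{j\in\mathcal N_i}z_{ij}(k),x\Big\rangle+\frac{\rho d_i}{2}\norm{x}^2\Big\},\label{eq:x}\\
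z_{ij}(k+1)&=z_{ij}(k)+\alpha\beta_{ij}(k)\big(2\rho x_j(k+1)-z_{ji}(k)-z_{ij}(k)\big),\label{eq:z}
\end{align}
\end{subequations}
with $\alpha,\rho>0$. Here $\beta_{ij}(k)=1$ if node $j$ is active and its packet reaches node $i$, and $\beta_{ij}(k)=0$ otherwise.

Write \eqref{eq:x} as $\x(k+1)=\x(z(k))$. Let $\Top z=P(2\rho A\x(z)-z)$ and $B(k)=\operatorname{diag}(\beta_{ij}(k)I_n)$. Then \eqref{eq:z} reads $z(k+1)=z(k)-\alpha B(k)(z(k)-\Top z(k))$. With $\x=\x(z)$ we have
\begin{equation}\label{eq:opt}
z-\Top z=\rho(I-P)A\x+(I+P)(z-\rho A\x),\qquad \big[A^\top(z-\rho A\x)\big]_i\in\partial f_i(x_i).
\end{equation}
The two summands are orthogonal, and $A^\top$ maps the antisymmetric vectors onto the vectors whose blocks sum to zero. Hence the set $\fix\Top$ of fixed points is nonempty, and at each of them all the $x_i$ equal one solution of \eqref{eq:problem}. Adding a circulation to $z$ changes neither $\x(z)$ nor $z-\Top z$. If the solution is unique and the costs are differentiable there, then $\fix\Top$ is a translate of $\K$.

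\subsection{Network model}
We write $\E_k$ for the expectation conditioned on the history before iteration $k$.

\begin{assumption}\label{as:net}
There are constants $p_{ij}\in(0,1]$ such that $\E_k[\beta_{ij}(k)]=p_{ij}$ for all arcs and all $k$. Their minimum and maximum are $\pl$ and $\pu$.
\end{assumption}

Links may be arbitrarily correlated within one iteration. This covers the model of \cite{source} as well as the synchronous case.

We measure errors modulo circulations by the quadratic form
\[
V(v)=\min_{c\in\K}\ \sum_{(i,j)}\frac{\norm{v_{ij}-c_{ij}}^2}{p_{ij}} .
\]
From now on, $\sigma\in[1/2,1]$ denotes any constant such that
\begin{equation}\label{eq:sigma}
\E_k\big[V(B(k)r)\big]\le\sigma\norm r^2\qquad\text{for all }r\in\K^\perp\text{ and all }k .
\end{equation}
Taking $c=0$ shows that \emph{$\sigma=1$ is always admissible}. Smaller values are obtained in Section~\ref{sec:alpha}.

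%======================================================================
\section{Global Linear Convergence and Optimal Rate}\label{sec:rate}

\subsection{Mean-square convergence for strongly convex costs}

\begin{assumption}\label{as:cost}
There are $0<m\le L$ such that each $f_i$ is $d_im$-strongly convex and has a $d_iL$-Lipschitz gradient. We set $\kappa=L/m$.
\end{assumption}

All smooth and strongly convex costs satisfy this assumption for some $m$ and $L$. The normalization by the degree mirrors the penalty $\rho d_i$ in \eqref{eq:x}. On regular graphs $\kappa$ is the usual condition number. The following is our main result.

\begin{proposition}\label{pr:main}
Let Assumptions~\ref{as:net} and~\ref{as:cost} hold, and let $\rho>0$ and $0<\alpha<1/\sigma$. Then for every $z(0)$ and every $k\ge0$,
\begin{equation}\label{eq:bound}
\E\sum_{i}d_i\norm{x_i(k+1)-x^*}^2\le\frac{3\pu}{\pl\rho^2}\,(1-\delta)^k\dist(z(0),\fix\Top)^2,
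\end{equation}
where
\begin{equation}\label{eq:delta}
\delta=\frac{\alpha\pl}{9}\min\Big\{\frac m\rho,\ \frac{\lambda\rho}{L},\ 2(1-\alpha\sigma)\sqrt\lambda\Big\}.
\end{equation}
\end{proposition}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

The smaller of the first two terms in \eqref{eq:delta} is at most $\sqrt{\lambda/\kappa}$. The third term can therefore be dropped whenever
\begin{equation}\label{eq:range}
\alpha\sigma\le1-\frac1{2\sqrt\kappa},
\end{equation}
which always includes the classical ADMM. In this range,
\[
\rho=\sqrt{mL/\lambda}\qquad\text{gives}\qquad\delta=\frac{\alpha\pl}{9}\sqrt{\frac\lambda\kappa}.
\]
The tuning does not require knowledge of the probabilities $p_{ij}$.

\begin{remark}[\bf Inactive nodes]
An inactive node does not evaluate \eqref{eq:x} and keeps its previous estimate, which has no effect on $z$. Suppose node $i$ is active with probability $\pi_i\ge\pl$ given the past. The mean-square error $e_i(k)$ of its stored estimate then satisfies $e_i(k+1)=(1-\pi_i)e_i(k)+\pi_i\E\norm{x_i(k+1)-x^*}^2$. Since $\delta\le\pl/3$, this error is also $O((1-\delta)^k)$.
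\end{remark}

\subsection{Lower bounds}
The rate \eqref{eq:delta} has the correct order on every graph and for every penalty.

\begin{proposition}\label{pr:tight}
Let $N\ge3$, and let Assumption~\ref{as:net} hold with all $p_{ij}=p$. For all $\alpha,\rho>0$ and $0<m\le L$ there are quadratic costs satisfying Assumption~\ref{as:cost}, and an initial condition, such that
\[
\limsup_{k\to\infty}\big(\E\norm{\x(k)-\x^*}^2\big)^{1/k}\ge1-4\alpha p\min\Big\{\frac m\rho,\frac{\lambda\rho}L\Big\}.
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:tight}. \end{proof}

Under \eqref{eq:range}, the worst-case mean-square rate is thus $1-c\,\alpha p\min\{m/\rho,\lambda\rho/L\}$ for some $c\in[1/9,4]$, whatever the correlations among the links.

We next compare with other algorithms. In a \emph{span method}, each node holds a set of vectors of $\R^n$, initially $\{0\}$. Between rounds, node $i$ may enlarge its set by any finite number of linear combinations and evaluations of $\nabla f_i$, of the conjugate gradient $\nabla f_i^*$, and of proximal maps of $f_i$. In round $k$ it receives the whole set of each neighbor $j$ with $\beta_{ij}(k)=1$. The R-ADMM with $z(0)=0$ is a span method. The next statement adapts the construction of \cite{arjevani,scaman} to lossy links.

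\begin{proposition}\label{pr:span}
Consider a path whose number of nodes is a multiple of $3$. Let Assumption~\ref{as:net} hold with all $p_{ij}=p$, and let $L/m=\kappa\ge2$. For every $k$ and every $n\ge2(k+1)$ there are costs satisfying Assumption~\ref{as:cost}, with $x^*\neq0$, such that every vector $\hat x$ held by a span method after $k$ rounds satisfies
\[
\E\norm{\hat x-x^*}^2\ge\frac{e^{-6}}2\exp\Big(-17\,pk\sqrt{\lambda/\kappa}\Big)\norm{x^*}^2 .
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:span}. \end{proof}

\begin{remark}[\bf Comparison with metric subregularity]\label{rem:sub}
Suppose that $\dist(z,\fix\Top)\le\Gamma\norm{z-\Top z}$ for all $z$. The argument of \cite{dot} then gives a contraction of $\alpha(1-\alpha)\pl/\Gamma^2$ per iteration in mean square. For the quadratic costs in Appendix~\ref{app:tight} one has $\Gamma^2\ge1/(2\lambda)$ for every $\rho$, so that argument cannot give more than $O(\pl\lambda)$. On a ring with fixed $\kappa$ it certifies at best order $N^2/\pl$ iterations per digit of accuracy. Proposition~\ref{pr:main} gives order $N/\pl$.
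\end{remark}

%======================================================================
\section{Stable Relaxation Parameters}\label{sec:alpha}

\subsection{Losses enlarge the stability region}
The next assumption is the uniform scenario of \cite{source}, except that the activations of different nodes may be dependent.

\begin{assumption}\label{as:unif}
The sets of active nodes are i.i.d.\ over time, and each node is active with probability $p_\mu>0$. Each packet is lost with probability $q\in(0,1)$, independently of everything else. Thus $p_{ij}=p:=p_\mu(1-q)$.
\end{assumption}

For $R\in(0,1]$ define
\[
\alpha^\star(R)=\frac{2}{2-q(1-R)} .
\]

\begin{proposition}\label{pr:stab}
Let $\rho>0$.
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:net} hold and let $0<\alpha<1/\sigma$. For any closed, proper and convex costs and any $z(0)$, almost surely $z(k)$ converges modulo $\K$ to a fixed point of $\Top$, and all the $x_i(k)$ converge to one solution of \eqref{eq:problem}.
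\item[(b)] Under Assumption~\ref{as:unif}, the value $\sigma=1/\alpha^\star(R_{\max})$ is admissible. Hence (a) and Proposition~\ref{pr:main} apply for all $0<\alpha<\alpha^\star(R_{\max})$.
\item[(c)] Let Assumption~\ref{as:unif} hold with $p_\mu=1$, and let $\alpha>\alpha^\star(R_{\min})$. Then there are strongly convex quadratic costs for which $\E\norm{\x(k)-\x^*}^2$ grows exponentially from every $z(0)\notin\fix\Top$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:stab}. \end{proof}

If the graph has no bridge, then $R_{\max}<1$, so $\alpha^\star(R_{\max})$ exceeds $1$ and increases with $q$. This accounts for the effect observed in \cite[Fig.~3]{source}. Part of the noise caused by the losses falls into $\K$, where it is harmless.

When $p_\mu=1$ and all edges have the same resistance, (b) and (c) give the exact threshold for mean-square stability over all smooth and strongly convex costs. This is the case for trees, where the threshold is $1$. It is also the case for edge-transitive graphs, such as rings, hypercubes and complete graphs, where $R_{ij}=2(N-1)/M$.

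\subsection{The case $\alpha=1$}
When only $\sigma=1$ is available, Proposition~\ref{pr:main} misses the endpoint $\alpha=1$. The next result covers it on every graph.

\begin{proposition}\label{pr:one}
Let Assumptions~\ref{as:net} and~\ref{as:cost} hold, and let $\rho>0$.
\begin{enumerate}
\item[(a)] If the matrices $B(k)$ are i.i.d.\ and $\alpha=1$, then there are constants $c_1>0$ and $\delta\in(0,1)$ such that $\E\norm{\x(k+1)-\x^*}^2\le c_1(1-\delta)^k\dist(z(0),\fix\Top)^2$ for all $z(0)$ and $k$.
\item[(b)] Under Assumption~\ref{as:unif} with $p_\mu=1$, the bound \eqref{eq:bound} holds for all $0<\alpha\le1$ with
\[
\delta=\frac{\alpha p}{22}\min\Big\{\frac{q^2m}\rho,\frac{\lambda\rho}L\Big\}.
\]
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{app:one}. \end{proof}

For a fixed loss probability, (b) and Proposition~\ref{pr:tight} determine the order of the rate on the whole interval $0<\alpha\le1$.

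\begin{remark}[\bf Rare losses slow down PDMM]
The dependence on $q$ in (b) cannot be removed. Take $\alpha=1$ and a graph with an even cycle. Let $z(0)$ differ from a fixed point by a vector $v$ with $Pv=v$, which alternates in sign along the cycle and vanishes elsewhere. Then $A^\top v=0$, so $\x(1)=\x^*$, and $v$ only changes sign as long as no packet is lost. A single loss on the cycle moves $\x$ away from $\x^*$. The mean-square error is therefore at least a constant times $(1-q)^{Mk}$ for $k\ge2$.
\end{remark}

%======================================================================
\section{Weaker Assumptions on the Costs}\label{sec:costs}

\subsection{Strong convexity of the sum}
Linear convergence, though with a slower guarantee, does not require any individual cost to be strongly convex.

\begin{proposition}\label{pr:sum}
Let Assumption~\ref{as:net} hold, and let $\rho>0$ and $0<\alpha<1/\sigma$. Suppose that each $f_i$ is convex with a $d_iL$-Lipschitz gradient and that $\sum_if_i$ is $M\bar m$-strongly convex. Then \eqref{eq:bound} holds with
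\[
\delta=\frac{\alpha\pl}{11}\min\Big\{\frac{\bar m}\rho,\ \frac{\lambda\rho}L,\ (1-\alpha\sigma)\frac{\lambda\bar m}{L}\Big\}.
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:sum}. \end{proof}

\subsection{Costs without a Lipschitz gradient}
Suppose that the costs are $\mathcal C^2$ near $x^*$ and that the $B(k)$ are i.i.d. Let $\hat T(k)$ be the Jacobian of the map $z(k)\mapsto z(k+1)$ at a fixed point. Let $\bar\gamma_{\rm M}$ be the largest modulus of an eigenvalue of $\E[\hat T(0)\otimes\hat T(0)]$ different from $1$. For strongly convex $\mathcal C^2$ costs, \cite[Prop.~5]{source} states that $\E\norm{x_i(k)-x^*}=O(\bar\gamma_{\rm M}^{k/2})$ if $z(0)$ is close enough to $\fix\Top$. Along almost every trajectory, this rate holds with no restriction on $z(0)$.

\begin{proposition}\label{pr:as}
Let Assumption~\ref{as:net} hold with i.i.d.\ $B(k)$, and let $\rho>0$ and $0<\alpha<1/\sigma$. Suppose that each $f_i$ is convex, is $\mathcal C^2$ near $x^*$, and satisfies $d_imI\preceq\nabla^2f_i(x^*)\preceq d_iLI$ with $m>0$. Then for every $z(0)$, with $\delta$ given by \eqref{eq:delta},
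\[
\limsup_{k\to\infty}\norm{\x(k)-\x^*}^{2/k}\le\min\{\bar\gamma_{\rm M},\,1-\delta\}\qquad\text{almost surely.}
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:as}. \end{proof}

In mean, however, no linear rate need hold.

\begin{proposition}\label{pr:counter}
Consider the star with center $0$ and leaves $1,2,3$, with $n=1$, $\rho=1$ and any $\alpha\in(0,1)$. Let Assumption~\ref{as:unif} hold with $p_\mu=1$. Take the strongly convex $\mathcal C^\infty$ costs
\[
f_0(x)=\frac{x^2}{2\tau},\qquad f_1(x)=f_2(x)=f_3(x)=\tau\cosh x .
\]
If $\tau$ is large enough, there are initial conditions arbitrarily close to $\fix\Top$ for which
\[
\limsup_{k\to\infty}\big(\E\norm{\x(k)-\x^*}\big)^{1/k}=1 .
\]
\end{proposition}
\begin{proof} See Appendix~\ref{app:counter}. \end{proof}

Thus \cite[Prop.~5]{source} needs an additional hypothesis, such as a Lipschitz gradient. Its proof bounds the Taylor remainder by a deterministic vanishing sequence, while rare loss patterns carry the iterates out of any neighborhood of the solution.

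\begin{remark}[\bf Deterministic losses]\label{rem:det}
Step (i) of Appendix~\ref{app:counter} also applies when $\tau\cosh x$ is replaced by $\tau x^2/2$. It gives a periodic loss pattern in which every link delivers in every period, and under which $\x(k)$ is unbounded for strongly convex quadratic costs. Assumption~\ref{as:net} therefore cannot be replaced by a bound on the number of consecutive losses.
\end{remark}

%======================================================================
\section{Conclusions and Future Directions}\label{sec:concl}
The asynchronous and lossy R-ADMM converges globally at the accelerated rate $p\sqrt{\lambda/\kappa}$, and this order is optimal. Losses enlarge its stability region on graphs without bridges, and some control of the curvature away from the solution is needed for a linear rate in mean.

Several questions remain open. Our lower bounds concern equal delivery probabilities, and for very unequal ones the factor $\pl$ may be pessimistic. When $R_{\min}<R_{\max}$ we only bracket the stability threshold. Delayed packets and losses correlated in time are not covered.

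%======================================================================
\appendices
\section{Two Basic Identities}\label{app:basic}

Fix $\bar z\in\fix\Top$ and let $\x^*=\x(\bar z)$. For a point $z$ define
\[
v=\frac{z-\bar z}\rho,\qquad y=A(\x(z)-\x^*),\qquad w=v-y,\qquad g=\Pi w,\qquad r=\frac{z-\Top z}\rho .
\]
One iteration maps $v$ to $v^+=v-\alpha Br$, where $B=B(k)$. By \eqref{eq:opt},
\begin{equation}\label{eq:r}
r=(I-P)y+(I+P)w\in\K^\perp .
\end{equation}
Also by \eqref{eq:opt}, the vector $s_i=\rho[A^\top w]_i$ is the difference between a subgradient of $f_i$ at $x_i$ and one at $x^*$. We have
\[
\norm y^2=\sum_id_i\norm{x_i-x^*}^2,\qquad\ip yg=\frac1\rho\sum_i\ip{x_i-x^*}{s_i}\ge0,\qquad\norm g^2=\frac1{\rho^2}\sum_i\frac{\norm{s_i}^2}{d_i}.
\]
Since $\Pi v=y+g$ and $\Pi$ vanishes on $\K$, it follows that
\begin{equation}\label{eq:yV}
\norm y^2\le\norm{\Pi v}^2\le\pu\,V(v).
\end{equation}
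Under Assumption~\ref{as:cost}, strong monotonicity and cocoercivity of the gradients give, respectively,
\begin{equation}\label{eq:sector}
\norm y^2\le\frac\rho m\ip yg,\qquad\norm g^2\le\frac L\rho\ip yg .
\end{equation}

Let $W=\operatorname{diag}(p_{ij}^{-1}I_n)$ and $\norm v_W^2=\ip v{Wv}$. Let $c(v)$ be the minimizer in the definition of $V(v)$, that is, the $W$-orthogonal projection of $v$ onto $\K$. Set $Hv=W(v-c(v))$. The matrix $H$ is symmetric, and
\begin{equation}\label{eq:H}
V(v)=\ip v{Hv},\qquad Hv\in\K^\perp,\qquad\norm{Hv}^2\le V(v)/\pl,\qquad\E_k[HBr]=r .
\end{equation}
The last identity holds because $\E_k[Br]=W^{-1}r$ is $W$-orthogonal to $\K$.

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
\E_kV(v^+)=V(v)-\alpha\norm r^2-4\alpha\ip yg+\alpha^2\E_kV(Br).
\end{equation}
The same identity holds with $\norm\cdot_W^2$ in place of $V$, and the last term is then $\alpha^2\norm r^2$. In particular, with $\nu=1-\alpha\sigma$,
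\begin{equation}\label{eq:descent}
\E_kV(v^+)\le V(v)-\alpha\big(\nu\norm r^2+4\ip yg\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:r}, $v-r=P(y-w)$. Hence $\norm{v-r}^2=\norm v^2-4\ip yw$, and $\ip yw=\ip yg$. This says that $2\ip vr=\norm r^2+4\ip yg$. Now expand $V(v-\alpha Br)$ and use $\E_k[HBr]=r$. For $\norm\cdot_W^2$ use $\E_k[WB]=I$.
\end{proof}

We now define the cross term. Let $\theta=\sqrt{\lambda/2}\le1$. For $h\in\K^\perp$ there is a unique $\Phi h=A\psi$ such that
\[
(I-P)\Phi h=(I-P)h,\qquad\sum_id_i\psi_i=0 .
\]
By \eqref{eq:gap}, $\norm{(I-P)A\psi}^2\ge2\lambda\norm{A\psi}^2$. Since $\norm{I-P}\le2$, we get
\begin{equation}\label{eq:Phi}
\norm{\Phi h}\le\norm h/\theta .
\end{equation}
Let $\bar y$ be the orthogonal projection of $y$ onto the vectors with all blocks equal, and let $y^\perp=y-\bar y$. By \eqref{eq:r}, $(I-P)r=2(I-P)y$, so $\Phi r=2y^\perp$. Define the quadratic form
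\begin{equation}\label{eq:C}
C(v)=\ip{Hv}{\Phi Hv},\qquad\text{which satisfies}\qquad|C(v)|\le\frac{V(v)}{\pl\,\theta}.
\end{equation}

\begin{lemma}\label{lem:cross}
With $h=Hv$ we have
\begin{equation}\label{eq:virial}
2V(v)=2\ip g{\Phi h}+\ip{r+2y}h-\ip r{\Phi h}.
\end{equation}
Moreover, with $S=2\norm g/\theta+4\norm y+\norm r$,
\begin{equation}\label{eq:cross}
\pl\,\E_kC(v^+)\ge\pl\,C(v)+\alpha\Big(\pl\,V(v)-\frac{S^2}4\Big)+\alpha^2\pl\,\E_kC(Br).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:r}, the vector $r-2w=(I-P)(y-w)$ is antisymmetric. It therefore has the same inner product with $\Phi h$ as with $h$. Since $\Phi h\in\ran A$,
\[
\ip r{\Phi h}=2\ip w{\Phi h}+\ip{r-2w}h=2\ip g{\Phi h}+\ip{r+2y-2v}h .
\]
As $\ip vh=V(v)$, this is \eqref{eq:virial}. Next, \eqref{eq:H} gives
\[
\E_kC(v^+)=C(v)-\alpha\big(\ip r{\Phi h}+\ip h{\Phi r}\big)+\alpha^2\E_kC(Br).
\]
By \eqref{eq:virial}, \eqref{eq:Phi} and $\Phi r=2y^\perp$,
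\[
-\ip r{\Phi h}-\ip h{\Phi r}=2V(v)-2\ip g{\Phi h}-\ip{r+2y+2y^\perp}h\ge2V(v)-\norm hS .
\]
Finally, $\pl\norm hS\le\sqrt{\pl V(v)}\,S\le\pl V(v)+S^2/4$.
\end{proof}

%======================================================================
\section{Proofs of Section~\ref{sec:rate}}

\subsection{Proof of Proposition~\ref{pr:main}}\label{app:main}
The proof has two steps: (i) we build a Lyapunov function equivalent to $V$; (ii) we show that it contracts in expectation.

\paragraph*{(i) Lyapunov function}
Let $\Delta$ be the minimum in \eqref{eq:delta} and let $\eta=\Delta/6$. Then $\eta\le\nu\sqrt\lambda/3\le\nu\theta/2$. By \eqref{eq:C}, the function
\[
\mathcal E(v)=V(v)-\eta\,\pl\,C(v)\qquad\text{satisfies}\qquad\tfrac12V\le\mathcal E\le\tfrac32V .
\]

\paragraph*{(ii) Contraction}
By \eqref{eq:C} and \eqref{eq:sigma}, $\pl\,\E_kC(Br)\ge-\sigma\norm r^2/\theta$. Combining this with \eqref{eq:descent} and \eqref{eq:cross} gives
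\begin{equation}\label{eq:step}
\E_k\mathcal E(v^+)\le\mathcal E(v)-\alpha\eta\pl\,V(v)-\alpha\Big[\nu\norm r^2+4\ip yg-\frac{\eta S^2}4-\frac{\eta\alpha\sigma}\theta\norm r^2\Big].
\end{equation}
By \eqref{eq:sector}, $\norm y^2\le\ip yg/\Delta$ and $\norm g^2/\theta^2\le2\ip yg/\Delta$. Hence
\[
\frac{S^2}4\le\frac{(4+2\sqrt2)^2}{2\Delta}\ip yg+\frac{\norm r^2}2\le\frac{24}\Delta\ip yg+\frac{\norm r^2}2 .
\]
We have $24\eta/\Delta=4$ and $\eta(1/2+\alpha\sigma/\theta)\le3\eta/(2\theta)\le\nu$. So the bracket in \eqref{eq:step} is nonnegative, and
\[
\E_k\mathcal E(v^+)\le\big(1-\tfrac23\alpha\eta\pl\big)\mathcal E(v)=(1-\delta)\mathcal E(v).
\]
Iterating gives
\begin{equation}\label{eq:Vrate}
\E V(v(k))\le3(1-\delta)^kV(v(0)).
\end{equation}
Choose $\bar z$ as the fixed point nearest to $z(0)$. Then $V(v(0))\le\dist(z(0),\fix\Top)^2/(\pl\rho^2)$, and \eqref{eq:yV} yields \eqref{eq:bound}. \cvd

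\subsection{Proof of Proposition~\ref{pr:tight}}\label{app:tight}
It suffices to take $n=1$. Let $f_i(x)=d_iax^2/2$ with $a\in\{m,L\}$, and let $t=\rho/(\rho+a)$. With $\bar z=0$ we have $y=t\Pi v$ and $\Top=P(2t\Pi-I)$. Moreover,
\[
\E v(k)=\big(I-\alpha p(I-\Top)\big)^kv(0).
\]
Suppose that $(I-\Top)e=se$ for a complex vector $e$ with $\Pi e\ne0$. Start from the real or the imaginary part of $e$. By Jensen's inequality, for one of the two choices the upper limit in the statement is at least $|1-\alpha ps|^2\ge1-2\alpha p\operatorname{Re}s$. It remains to find such eigenvalues with $\operatorname{Re}s\le2m/\rho$ and with $\operatorname{Re}s\le2\lambda\rho/L$.

For $a=m$, the vector of all ones has eigenvalue $s=2(1-t)\le2m/\rho$.

For $a=L$, note that $A^\top PA$ is the adjacency matrix and $A^\top A$ is the degree matrix. Hence there is a nonzero $\xi\in\ran A$ with $\Pi P\xi=(1-\lambda)\xi$. Since $N\ge3$, we have $0<\lambda\le N/(N-1)<2$, so $\xi$ and $P\xi$ are independent. Their span is invariant, because
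\[
\Top\xi=(2t-1)P\xi,\qquad\Top P\xi=2t(1-\lambda)P\xi-\xi .
\]
The eigenvalues of $I-\Top$ on this span solve
\[
s^2-2bs+2t\lambda=0,\qquad b=1-t+t\lambda .
\]
If the roots are real, the smaller one is at most $2t\lambda/b$. Otherwise $\operatorname{Re}s=b<2t\lambda/b$. In both cases some root satisfies $\operatorname{Re}s\le2t\lambda/(1-t)=2\lambda\rho/L$. An eigenvector with $\Pi e=0$ would satisfy $\Top e=-Pe$, which forces $s\in\{0,2\}$. Neither value is a root, so $\Pi e\ne0$. \cvd

The span above lies in $\K^\perp$, and one root satisfies $|s|^2\le2t\lambda\le2\lambda$. This gives the bound on $\Gamma$ used in Remark~\ref{rem:sub}.

\subsection{Proof of Proposition~\ref{pr:span}}\label{app:span}
\paragraph*{(i) The costs}
Let $N=3s$, and define the end groups $\mathcal A=\{1,\dots,s\}$ and $\mathcal B=\{2s+1,\dots,3s\}$. Each group has total degree $2s-1$, and $M=6s-2$. Set
\[
c=\frac{(2s-1)(\kappa-1)}{2M}\ge\frac\kappa{16},
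\]
and let $\omega\in(0,1)$ solve $c(1-\omega)^2=\omega$. Writing $x^{(l)}$ for the coordinates of $x\in\R^n$, define
\[
e_0=(1-x^{(1)})^2,\qquad e_l=(x^{(l)}-x^{(l+1)})^2\quad(0<l<n),\qquad e_n=(1-\omega)(x^{(n)})^2 .
\]
Let $f_i=d_i\big(\frac m2\norm x^2+\frac{L-m}4\sum_le_l\big)$. The sum runs over even $l$ for $i\in\mathcal A$, over odd $l$ for $i\in\mathcal B$, and is empty otherwise. These costs satisfy Assumption~\ref{as:cost}. Their sum is proportional to $\norm x^2+c\sum_{l=0}^ne_l$, whose minimizer has coordinates $\omega^l$. Also, $\log(1/\omega)\le\omega^{-1/2}-\omega^{1/2}=c^{-1/2}\le4/\sqrt\kappa$.

\paragraph*{(ii) Propagation of information}
Call the \emph{level} of a vector the index of its last nonzero coordinate. The costs have block-diagonal Hessians. Local operations can therefore raise the level only from an even value to the next odd one, in $\mathcal A$, and from an odd value to the next even one, in $\mathcal B$.

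Let $l(k)$ be the highest level that can be held after $k$ rounds, so that $l(0)=1$. While this level is odd, the nodes that can hold it form a segment containing $\mathcal A$. The segment gains a node only when one specific arc, determined by the past, delivers. After $s+1$ such gains it reaches $\mathcal B$, the level increases by one, and the roles of $\mathcal A$ and $\mathcal B$ are exchanged. Hence $l(k)\le k+1$ and
\[
\E\,l(k)\le1+\frac{pk}{s+1}\le1+3pk\sqrt{\lambda/2},
\]
where we used $\lambda=1-\cos\frac\pi{3s-1}\ge2/(3s-1)^2$.

Since $l(k)\le n/2$, we have $\norm{\hat x-x^*}^2\ge\sum_{l=l(k)+1}^n\omega^{2l}\ge\frac12\omega^{2l(k)}\norm{x^*}^2$. Jensen's inequality gives $\E\,\omega^{2l(k)}\ge\exp(-8\,\E\,l(k)/\sqrt\kappa)$. The claim follows from $8/\sqrt2\le6$ and $24/\sqrt2\le17$. \cvd

%======================================================================
\section{Proofs of Section~\ref{sec:alpha}}

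\subsection{Proof of Proposition~\ref{pr:stab}}\label{app:stab}
\paragraph*{(a)}
We use the stochastic Fej\'er argument of \cite{combettes}, modulo $\K$. By \eqref{eq:descent}, for each $\bar z\in\fix\Top$ the sequence $V(z(k)-\bar z)$ is a nonnegative supermartingale, and $\sum_k\E\norm{r(k)}^2<\infty$. So, almost surely, $r(k)\to0$ and $V(z(k)-\bar z)$ converges for all $\bar z$ in a countable dense subset of $\fix\Top$. By the triangle inequality for $\sqrt V$, it then converges for all $\bar z\in\fix\Top$.

On this event $z(k)$ is bounded modulo $\K$. By continuity of $\Top$, any cluster point $z^\infty$ is a fixed point. The sequence $V(z(k)-z^\infty)$ converges and has a subsequence tending to zero, so it tends to zero. By \eqref{eq:yV}, $\x(k)\to\x(z^\infty)$.

\paragraph*{(b)}
Here $V(v)=\norm{\Pi_\perp v}^2/p$, where $\Pi_\perp$ is the orthogonal projector onto $\K^\perp$. Let $u$ be supported on a single arc $(i,j)$. Its symmetric and antisymmetric parts both have squared norm $\norm u^2/2$. The symmetric part lies in $\K^\perp$. The antisymmetric vectors in $\K^\perp$ correspond to the cut space of the graph, and the projector onto the cut space has diagonal entries $R_{ij}$. Thus $\norm{\Pi_\perp u}^2=\frac12(1+R_{ij})\norm u^2$.

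Let $r'$ be obtained from $r$ by zeroing the blocks whose sender is inactive. Averaging over the losses only,
\begin{equation}\label{eq:noise}
\E\norm{\Pi_\perp Br}^2=(1-q)^2\norm{\Pi_\perp r'}^2+q(1-q)\sum_{(i,j)}\frac{1+R_{ij}}2\norm{r'_{ij}}^2 .
\end{equation}
This is at most $(1-q)\norm{r'}^2/\alpha^\star(R_{\max})$. Averaging over the activations gives $\E\norm{r'}^2=p_\mu\norm r^2$, and \eqref{eq:sigma} follows.

\paragraph*{(c)}
Now $r'=r\in\K^\perp$, so \eqref{eq:noise} gives $\E_kV(Br)\ge\norm r^2/\alpha^\star(R_{\min})$. Take $f_i=d_ia_i\norm x^2/2$, $\bar z=0$ and $t_i=\rho/(\rho+a_i)$. Then $y_{ij}=t_i(\Pi v)_{ij}$. This formula defines a linear iteration for every $t\in[0,1]^N$, and the algebraic identity \eqref{eq:energy} holds for all of them.

Consider $t=(0,1,\dots,1)$. At each node either $y$ or $g$ vanishes, so $\ip yg=0$. By \eqref{eq:energy},
\[
\E_kV(v^+)-V(v)\ge\alpha\Big(\frac\alpha{\alpha^\star(R_{\min})}-1\Big)\norm r^2 .
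\]
Suppose that $r=0$. By \eqref{eq:r}, all blocks of $y$ are equal, hence zero, and $v$ is antisymmetric. Then $[A^\top v]_i=0$ for $i\ne1$. The blocks of $A^\top v$ sum to zero, so $v\in\K$.

Therefore $\norm r^2$ and $\E_kV(v^+)-V(v)$ are positive definite quadratic forms in $v$ modulo $\K$. By continuity they remain so for some $t\in(0,1)^N$, which corresponds to strongly convex costs. For these costs $\E V(v(k))$ grows exponentially unless $v(0)\in\K$. The growth is visible in $\x$, because $\norm y\ge\min_it_i\norm{\Pi v}$ and the conditional variance of $\Pi v^+$ gives
\[
\E_k\norm{\Pi v^+}^2\ge\alpha^2pq\sum_{(i,j)}\frac{\norm{r_{ij}}^2}{d_i}\ge c_1V(v)
\]
for some $c_1>0$. \cvd

\subsection{Proof of Proposition~\ref{pr:one}}\label{app:one}
\paragraph*{(a)}
For $\alpha=1$, equation \eqref{eq:r} gives
\begin{equation}\label{eq:G}
v(k+1)=G(k)v(k)+2B(k)Py(k),\qquad G(k)=I-B(k)(I+P).
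\end{equation}
Let $\mathcal U_j$ be the set of $v$ such that $\Pi G_l\cdots G_1v=0$ for all $0\le l\le j$ and all $G_1,\dots,G_l$ in the support of $G(0)$. These subspaces decrease, and they are constant from the first index at which two consecutive ones agree. Hence, with $J=nM$, the subspace $\mathcal U=\mathcal U_J\subset\ker\Pi$ is invariant under every matrix in the support.

Let $\tilde V(v)=\min_{u\in\mathcal U}\norm{v-u}_W^2$, and note that $\norm y^2\le\norm{\Pi v}^2\le\tilde V(v)$. Subtracting $u\in\mathcal U$ from $v$ leaves $y$ and $g$ unchanged and changes $v^+$ by an element of $\mathcal U$. Apply the $W$-version of Lemma~\ref{lem:energy} to $v-u$, with $u$ the minimizer. Together with \eqref{eq:sector} this gives
\begin{equation}\label{eq:tildeV}
\E_k\tilde V(v^+)\le\tilde V(v)-\frac{4m}\rho\norm y^2 .
\end{equation}

The quadratic form $\sum_{j=0}^J\E\norm{\Pi G(k+j-1)\cdots G(k)v}^2$ does not depend on $k$ and has kernel $\mathcal U$. It therefore dominates a positive multiple of $\tilde V(v)$. By \eqref{eq:G}, the vector $\Pi G(k+j-1)\cdots G(k)v(k)$ differs from $\Pi v(k+j)$ by a linear function of $y(k),\dots,y(k+j-1)$ with bounded coefficients. By \eqref{eq:sector}, $\norm{\Pi v}\le(1+L/\rho)\norm y$. So there are constants $c_2$ and $c_3>1$, independent of $k$ and $z(0)$, such that
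\[
\E\tilde V(v(k))\le c_2\sum_{j=0}^J\E\norm{y(k+j)}^2\le c_3\big(\E\tilde V(v(k))-\E\tilde V(v(k+J+1))\big),
\]
where the last step uses \eqref{eq:tildeV}. The nonincreasing sequence $\E\tilde V(v(k))$ thus contracts by the factor $1-1/c_3$ every $J+1$ iterations. Choosing $\bar z$ nearest to $z(0)$ proves (a).

\paragraph*{(b)}
We first improve the bound on the last term of \eqref{eq:cross}. For an arc $a=(i,j)$, let $r^a$ agree with $r$ on $a$ and vanish elsewhere. Here $H=\Pi_\perp/p$, and the links are independent, so
\[
\E_kC(Br)=\ip r{\Phi r}+\frac qp\sum_a\ip{r^a}{\Phi\Pi_\perp r^a}.
\]
Write $\Phi\Pi_\perp r^a=A\psi$. Applying $A^\top$ to the equation that defines $\Phi$ gives $A^\top(I-P)A\psi=A^\top(I-P)r^a$. The matrix on the left is the graph Laplacian. Hence $\psi=\psi^0\otimes r_{ij}$, where $\psi^0$ is the potential of a unit current from $i$ to $j$, normalized by $\sum_ld_l\psi^0_l=0$. By the maximum principle $\psi^0$ is largest at $i$, so $\psi^0_i\ge0$. Each term $\ip{r^a}{A\psi}=\psi_i^0\norm{r_{ij}}^2$ is therefore nonnegative, and
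\begin{equation}\label{eq:Cnoise}
\E_kC(Br)\ge2\ip r{y^\perp}\ge-\tfrac14\norm r^2-4\norm y^2 .
\end{equation}

Next we find a source of dissipation for $r$. Let $Q=(I+P)/2$ and $Z(v)=\norm{Qv}^2/p\le V(v)$. By \eqref{eq:r}, $Qv=Qy+Qr/2$ and $\norm r^2-\norm{Qr}^2=\norm{(I-P)y}^2\le4\norm y^2$. Using independence and then $\alpha\le1$,
\begin{align}
\E_kZ(v^+)-Z(v)&=-\alpha\norm{Qr}^2-2\alpha\ip y{Qr}+\alpha^2\Big(p\norm{Qr}^2+\frac q2\norm r^2\Big)\nonumber\\
&\le\alpha\Big(-\frac q2\norm r^2+4q\norm y^2+2\norm y\norm r\Big)\le\alpha\Big(-\frac q4\norm r^2+\frac8q\norm y^2\Big).\label{eq:Z}
\end{align}

Let $\Delta=\min\{q^2m/\rho,\lambda\rho/L\}\le q\sqrt\lambda$ and $\eta=\Delta/14$. Define $\mathcal E=V-\eta pC+(4\eta/q)Z$. Both $\eta/\theta$ and $\eta/q$ are at most $\sqrt2/14$, so $0.89\,V\le\mathcal E\le1.51\,V$. Combine \eqref{eq:descent} for $\sigma=1$ with \eqref{eq:cross}, \eqref{eq:Cnoise}, \eqref{eq:Z} and the bound $S^2/4\le3\norm g^2/\theta^2+12\norm y^2+\frac34\norm r^2$. The terms in $\norm r^2$ cancel, and we obtain
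\[
\E_k\mathcal E(v^+)\le\mathcal E(v)-\alpha\eta pV(v)-\alpha\Big[4\ip yg-\eta\Big(\frac{3\norm g^2}{\theta^2}+\frac{48\norm y^2}{q^2}\Big)\Big].
\]
By \eqref{eq:sector}, the bracket is at least $(4-54\eta/\Delta)\ip yg\ge0$. Hence $\E_k\mathcal E(v^+)\le(1-\alpha p\Delta/22)\mathcal E(v)$, and we conclude as in Appendix~\ref{app:main}. \cvd

%======================================================================
\section{Proofs of Section~\ref{sec:costs}}

\subsection{Proof of Proposition~\ref{pr:sum}}\label{app:sum}
We bound $V$ by the dissipation in \eqref{eq:descent}, in the spirit of \cite{dot}. From \eqref{eq:virial}, \eqref{eq:Phi} and \eqref{eq:H},
\begin{equation}\label{eq:eb}
\sqrt{\pl V(v)}\le\frac{\norm g+\norm r}\theta+\norm y .
\end{equation}
The second inequality in \eqref{eq:sector} still holds, and we need a substitute for the first. On $\ran A$ define
\[
\Psi(y)=\frac1\rho\sum_i\big(f_i(x_i)-f_i(x^*)-\ip{\nabla f_i(x^*)}{x_i-x^*}\big),\qquad y=A(\x-\x^*).
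\]
This function is convex, and its gradient $g$ is $(L/\rho)$-Lipschitz. Both $\Psi$ and its gradient vanish at $0$, so $\Psi(y)\le\ip yg-\frac\rho{2L}\norm g^2$. Strong convexity of the sum and smoothness then give
\[
\frac{\bar m}{2\rho}\norm{\bar y}^2\le\Psi(\bar y)\le\Psi(y)+\norm g\norm{y^\perp}+\frac L{2\rho}\norm{y^\perp}^2\le\ip yg+\frac L\rho\norm{y^\perp}^2 .
\]
Since $\norm{y^\perp}^2=\norm{\Phi r}^2/4\le\norm r^2/(2\lambda)$ and $\bar m\le L$, we get
\[
\norm y^2\le\frac{2\rho}{\bar m}\ip yg+\frac{3L}{2\bar m\lambda}\norm r^2 .
\]
Let $\Delta$ be the minimum in the statement. Squaring \eqref{eq:eb} yields
\[
\pl V(v)\le6\Big(\frac L{\lambda\rho}+\frac\rho{\bar m}\Big)\ip yg+\frac{21L}{2\bar m\lambda}\norm r^2\le\frac{11}\Delta\big(4\ip yg+\nu\norm r^2\big).
\]
By \eqref{eq:descent}, $\E_kV(v^+)\le(1-\delta)V(v)$, and \eqref{eq:yV} completes the proof. \cvd

\subsection{Proof of Proposition~\ref{pr:as}}\label{app:as}
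\paragraph*{(i) The linearized iteration}
The matrices $\hat T(k)$ describe the algorithm applied to the quadratic Taylor models of the costs at $x^*$, and these models satisfy Assumption~\ref{as:cost}. Each $\hat T(k)$ fixes $\K$ pointwise and so acts on $\R^{nM}/\K$. Let $\varrho$ be the spectral radius of $\E[\hat T(0)\otimes\hat T(0)]$ for this action. By \eqref{eq:Vrate}, $\varrho\le1-\delta<1$. The eigenvalues on the quotient are eigenvalues of the full matrix, so $\varrho\le\bar\gamma_{\rm M}$ as well.

Fix $\varrho'>\varrho$. The series
\[
U(v)=\sum_{j\ge0}(\varrho')^{-j}\,\E V\big(\hat T(j-1)\cdots\hat T(0)v\big)
\]
defines a quadratic form equivalent to $V$, and $\E U(\hat T(0)v)=\varrho'(U(v)-V(v))$.

\paragraph*{(ii) Localization}
The map $\x(z)$ is differentiable at $\bar z$ and is unaffected by circulations. Hence $v^+=\hat T(k)v+o(\sqrt{V(v)})$, uniformly over the finitely many values of $B(k)$. So there is $\epsilon>0$ such that $\E_kU(v^+)\le\varrho'U(v)$ whenever $V(v)\le\epsilon$.

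Fix $k_0$, and let $\Omega_k$ be the event that $V(v(j))\le\epsilon$ for all $k_0\le j\le k$. Then $\E[U(v(k))\mathbf 1_{\Omega_k}]=O((\varrho')^k)$. For any $\varrho''>\varrho'$, the series $\sum_k(\varrho'')^{-k}U(v(k))\mathbf 1_{\Omega_k}$ has finite mean and is therefore finite almost surely.

Here $\fix\Top=\bar z+\K$, so Proposition~\ref{pr:stab}(a) gives $V(v(k))\to0$ almost surely. Thus, for some random $k_0$, all the events $\Omega_k$ occur, and $V(v(k))=O((\varrho'')^k)$. Let $\varrho''\downarrow\varrho$ along a sequence and use \eqref{eq:yV}. \cvd

\subsection{Proof of Proposition~\ref{pr:counter}}\label{app:counter}
The proof has two steps: (i) a periodic loss pattern makes $z$ grow exponentially; (ii) once $z$ is large, it needs an almost proportional time to return.

Here $x^*=0$, $\K=\{0\}$ and $\fix\Top=\{0\}$. For $i=1,2,3$ write $a_i=z_{i0}$ and $b_i=z_{0i}$, and let $s=b_1+b_2+b_3$. Update \eqref{eq:x} gives $x_0=s/(3+1/\tau)$ and $\tau\sinh x_i+x_i=a_i$. Hence
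\begin{equation}\label{eq:leaf}
|x_i|\le\arsinh(|a_i|/\tau)\le|a_i|/\tau,\qquad i=1,2,3 .
\end{equation}
An update moves $a_i$ a fraction $\alpha$ of the way to $2x_0-b_i$, and it moves $b_i$ the same fraction of the way to $2x_i-a_i$. We will track the functional
\[
\ell(z)=(a_1-b_1)-(a_3-b_3).
\]

\paragraph*{(i) An expanding loss pattern}
Consider a pattern of $3J$ iterations. Only $a_1,a_2$ are updated in the first $J$ iterations, only $a_3,b_3$ in the next $J$, and only $b_1,b_2$ in the last $J$.

First let $\tau=\infty$, so that $x_0=s/3$ and $x_i=0$ at the leaves, and let $J\to\infty$. The first phase sets $a_i=\frac23s-b_i$ for $i=1,2$. The second phase is an affine iteration with eigenvalues $1-\alpha\pm\alpha/\sqrt3\in(-1,1)$, and it converges to $b_3=-a_3=-b_1-b_2$. The third phase sets $b_i=-a_i$ for $i=1,2$. The pattern therefore tends to the linear map $F:(a,b)\mapsto(a',b')$ given by
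\[
b_1'=b_1-\tfrac23s,\qquad b_2'=b_2-\tfrac23s,\qquad b_3'=-b_1-b_2,\qquad a'=-b' .
\]
We have $s'=-\frac43s$, and $b'=b$ when $s=0$. So the eigenvalues of $F$ are $-4/3,1,1,0,0,0$. An eigenvector $\zeta$ for $-4/3$ is given by $b=-a=(2,2,3)$. At this vector $s=7$ and $\ell=2$.

Decompose $z=z'+z''$ along $\zeta$ and the complementary invariant subspace. Choose a norm $|z|=\max\{|z'|,|z''|\}$ for which $|Fz''|\le1.1|z''|$. Fix $\epsilon\in(0,1]$ so small that $|\ell(z)|$ and $|s|$ are at least $c\norm z$, for some $c>0$, on the cone $\{|z''|\le\epsilon|z'|\}$.

Choose first $J$ and then $\tau\ge1$ large. By \eqref{eq:leaf}, the true map $\tilde F$ of the pattern then satisfies $|\tilde F(z)-Fz|\le\epsilon|z|/10$ for all $z$. For $z$ in the cone,
\[
|\tilde F(z)'|\ge1.2|z'|,\qquad|\tilde F(z)''|\le1.2\,\epsilon|z'| .
\]
So the cone is invariant. Let $z(0)$ be any nonzero multiple of $\zeta$, however small, and let $\zeta_t=\tilde F^t(z(0))$. Then $\norm{\zeta_t}$ is at least a constant times $1.2^t$, and $|\ell(\zeta_t)|\ge c\norm{\zeta_t}$.

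\paragraph*{(ii) Slow return}
Let $\Omega_t$ be the event that the first $3Jt$ iterations consist of $t$ copies of the pattern. It has probability $\pi_0^t$ for some $\pi_0>0$, and on it $z(3Jt)=\zeta_t$. For $k\ge3Jt$, inequality \eqref{eq:descent} gives $\E[\norm{z(k)}^2\mid\Omega_t]\le\norm{\zeta_t}^2$. By \eqref{eq:leaf} and Jensen's inequality, $\E[|x_i(k+1)|\mid\Omega_t]\le\arsinh\norm{\zeta_t}$ at each leaf.

The variable $x_0$ cancels from the drift of $\ell$:
\begin{equation}\label{eq:drift}
\E_k\ell(z(k+1))=\ell(z(k))+2\alpha p\big(x_3(k+1)-x_1(k+1)\big).
\end{equation}
So $\E[\ell(z(k))\mid\Omega_t]$ changes by at most $4\arsinh\norm{\zeta_t}$ per iteration. Its absolute value is still at least $c\norm{\zeta_t}/2$ at time
\[
k_t=3Jt+\Big\lfloor\frac{c\norm{\zeta_t}}{8\arsinh\norm{\zeta_t}}\Big\rfloor,
\]
and $k_t$ grows at least exponentially in $t$.

On the other hand, $z(k)\to0$ almost surely by Proposition~\ref{pr:stab}(a), and $z(k)$ is bounded in $L^2$. Hence $\E[\ell(z(k))\mid\Omega_t]\to0$ as $k\to\infty$. Summing \eqref{eq:drift} from $k_t$ to infinity gives
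\[
\sum_{k>k_t}\E\big[|x_1(k)|+|x_3(k)|\big]\ge\frac c4\,\pi_0^t\norm{\zeta_t}.
\]
If $\E\norm{\x(k)}$ decayed geometrically, the left side would be doubly exponentially small in $t$, contradicting this bound. The upper limit in the statement is therefore at least $1$. It is at most $1$ because $\E\norm{\x(k)}$ is bounded. \cvd

%======================================================================
\end{document}
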